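# Exact rates of convergence and Edgeworth expansions for the free energy of the spherical Sherrington–Kirkpatrick model with ferromagnetic interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik and Lee found the limiting distribution of the free energy of the spherical Sherrington–Kirkpatrick model with Curie–Weiss interaction in each of its three phases. We determine how fast these limits are approached. In the spin glass regime the rate is exactly $N^{-1/3}\log N$, and the leading correction is explicit and universal. In the paramagnetic and ferromagnetic regimes the distribution function has an asymptotic expansion to all orders in $N^{-1/2}$. No smoothness of the disorder is needed, so the expansion also holds for $\pm1$ couplings.

## 1 Introduction

### 1.1 Model

Let $A$ be an $N\times N$ real symmetric random matrix and let $J\ge0$. Set
$$H=\frac{A}{\sqrt N},\qquad \mathbf v=\frac{(1,\dots,1)^T}{\sqrt N},\qquad M=H+J\mathbf v\mathbf v^T .$$
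The spherical Sherrington–Kirkpatrick model with ferromagnetic interaction has the Hamiltonian $\langle\sigma,M\sigma\rangle$ on the sphere $\|\sigma\|^2=N$. Its limiting free energy and phase diagram go back to Kosterlitz, Thouless and Jones [KTJ]. We recall what is known about the fluctuations.

**Limit theorems.**

1. Away from the critical lines, Baik and Lee [BL, Theorem 1.4] proved that the fluctuations are Tracy–Widom of order $N^{-2/3}$ in the spin glass regime. They are Gaussian of order $N^{-1}$ in the paramagnetic regime, and Gaussian of order $N^{-1/2}$ in the ferromagnetic regime.
2. The critical windows were studied in [BL, BLW, La, JKOP]. For Ising spins, see [DK].

**Rates of convergence.** The limit theorems for the spherical model come without rates. The closest quantitative results concern the spectrum of $H$.

3. For the largest eigenvalue, the rate is $O(N^{-2/3})$ for the suitably centered GOE [JM], and $O(N^{-1/3+\epsilon})$ for Wigner matrices [SX].
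4. For linear statistics of Wigner matrices, it is $O(N^{-1/2+\epsilon})$, and $O(N^{-1+\epsilon})$ if the diagonal entries have vanishing third moment [BH].

Together with the eigenvalue formulas of [BL], items 3 and 4 give upper bounds for the free energy that contain a factor $N^\epsilon$. We remove this factor, identify the leading corrections, and obtain all further orders in the two Gaussian regimes.

### 1.2 Definitions

**Definition 1.1 (Interactions).** The variables $A_{ij}=A_{ji}$, $i\le j$, are independent and centered, with finite moments of all orders. The off-diagonal entries have a common law with variance $1$, third moment $W_3$ and fourth moment $W_4$. The diagonal entries have a common law with variance $w_2\ge0$ and third moment $w_3$.

**Definition 1.2 (Free energy).** For $\beta>0$, let
$$Z(M)=\int e^{\beta\langle\sigma,M\sigma\rangle}\,d\omega_N(\sigma),\qquad F_N=\frac1N\log Z(M),$$
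where $\omega_N$ is the uniform probability measure on the sphere. We write $b=2\beta$.

In [BL] the diagonal of $M$ may have mean $J'/N$. This only adds the constant $\beta(J'-J)$ to $\log Z$. Also, [BL] requires only the moments $w_2,W_3,W_4$ to be common to the entries. We assume identical distributions because higher moments enter the expansion.

### 1.3 Results

Fix $(\beta,J)$ and set $a=\beta-\frac1{2J}$ when $J>1$. The limit $F$ and the normalized free energy $X_N$ are as follows.

| Regime | $F$ | $X_N$ |
|---|---|---|
| (i) $\beta>\frac12$, $J<1$ | $2\beta-\frac12\log(2\beta)-\frac34$ | $N^{2/3}(F_N-F)/(\beta-\frac12)$ |
| (ii) $\beta<\frac12$, $2\beta J<1$ | $\beta^2$ | $N(F_N-F)$ |
| (iii) $J>1$, $2\beta J>1$ | $\beta(J+\frac1J)-\frac12\log(2\beta J)-\frac1{4J^2}-\frac12$ | $\sqrt N(F_N-F)$ |

By [BL] and its correction, $X_N$ converges in case (i) to the GOE Tracy–Widom law, whose distribution function we denote by $F_{\rm TW}$. In the other two cases it converges to a Gaussian law with mean $f$ and variance $\alpha>0$, whose distribution function we denote by $\Phi$. In case (ii),
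$$f=\tfrac14\log(1-4\beta^2)-\tfrac12\log(1-2\beta J)+\beta^2(w_2-2)+2\beta^4(W_4-3),$$
$$\alpha=-\tfrac12\log(1-4\beta^2)+\beta^2(w_2-2)+2\beta^4(W_4-3).$$
In case (iii), $f=aW_3(J^{-2}-J^{-4})$ and $\alpha=2a^2(1-J^{-2})$.

**Theorem 1.3.**

(i) *(Spin glass regime)* For every $x_0\in\mathbb R$, uniformly in $x\ge x_0$,
$$\mathbb P(X_N\le x)=F_{\rm TW}(x)+\frac{\log N}{(4\beta-2)N^{1/3}}F_{\rm TW}'(x)+O(N^{-1/3}).\tag{1.1}$$

(ii) *(Paramagnetic regime)* There are $N$-independent polynomials $Q_k$ with $Q_k(0)=0$ such that for every $K$, uniformly in $x\in\mathbb R$,
$$\mathbb P(X_N\le x)=\Phi(x)+\sum_{k=1}^KN^{-k/2}Q_k(-\partial_x)\Phi(x)+O(N^{-(K+1)/2}).\tag{1.2}$$
The first polynomial is
$$Q_1(u)=\frac{\beta^3w_3}{6}\,u(u+2)(u+4)+\frac{4\beta^4JW_3}{1-2\beta J}\,u(u+2).\tag{1.3}$$

(iii) *(Ferromagnetic regime)* An expansion of the form (1.2) holds. Here $Q_1$ is a cubic polynomial with leading coefficient
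$$\tfrac43a^3J^{-3}+a^2J^{-2}(1-J^{-2})>0 .\tag{1.4}$$

The rates follow at once.

**Corollary 1.4.** Let $d_N$ be the supremum distance between the distribution function of $X_N$ and its limit, taken over $x\ge x_0$ in case (i) and over $\mathbb R$ otherwise.

- In case (i), $N^{1/3}d_N/\log N\to(4\beta-2)^{-1}\sup_{x\ge x_0}F'_{\rm TW}(x)$.
- In case (ii), $\sqrt N d_N$ has a positive limit if $w_3\neq0$ or $JW_3\ne0$. Otherwise $d_N=O(N^{-1})$.
- In case (iii), $\sqrt Nd_N$ has a positive limit for every disorder.

The bound $O(N^{-1})$ cannot be improved in general (Remark 4.1). The restriction to $x\ge x_0$ is inherited from the GOE estimate of [JM]. We do not identify the term of order $N^{-1/3}$ in (1.1).

The proof starts from formulas for the free energy in terms of $H$. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $H$, let $\mathbf u$ be a top unit eigenvector, and let $G(z)=(z-H)^{-1}$. Let $\rho$ be the semicircle law and $m(z)=\int(z-x)^{-1}d\rho(x)$. Define
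$$L(z)=\sum_k\log(z-\lambda_k)-N\!\int\log(z-x)\,d\rho(x),\qquad Y(z)=\sqrt N\big(\langle\mathbf v,G(z)\mathbf v\rangle-m(z)\big),$$
$$\Pi=\sum_{k\ge2}\log(\lambda_1-\lambda_k)-\frac N2-N(\lambda_1-2).$$

In case (i), $\mathcal V$ denotes a deterministic subspace of bounded dimension, and $\mathcal E(\mathcal V)$ is the set of symmetric matrices with range in $\mathcal V$ and norm at most $(1+J)/2$.

In cases (ii) and (iii), set $\theta=\min\{b,1/J\}$ and $z_0=\theta+1/\theta$. Then $m(z_0)=\theta$ and $d:=-m'(z_0)=\theta^2/(1-\theta^2)$. We write $\xi$ for any finite list of the variables $L^{(j)}(z_0),Y^{(j)}(z_0)$, $j\ge0$. We set $\xi=0$ when $\|H\|>2+\delta_0$, for a small fixed $\delta_0>0$.

**Theorem 1.5.**

(a) In case (i), there is $c_0\in(0,\frac1{100}]$ such that $\Omega=\{\lambda_1-\lambda_2\ge N^{-2/3-c_0}\}$ has probability $1-O(N^{-c_0})$. On $\Omega$, with overwhelming probability, for all $E\in\mathcal E(\mathcal V)$,
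$$\begin{aligned}\log Z(H+E)={}&NF+(\beta-\tfrac12)N\big(\lambda_1-2+\langle\mathbf u,E(1-E)^{-1}\mathbf u\rangle\big)-\tfrac12\Pi\\&-\tfrac12\log\det(1-E)+\tfrac12\log\tfrac{2b^2}{b-1}+O(N^{-1/8}).\end{aligned}\tag{1.5}$$

(b) In cases (ii) and (iii), there are real $N$-independent polynomials $P_k$ such that for every $K$,
$$X_N=\sum_{k=0}^KN^{-k/2}P_k(\xi)+O_\prec(N^{-(K+1)/2}).\tag{1.6}$$
With all functions evaluated at $z_0$, in case (ii)
$$P_0=-\frac L2+\text{const},\qquad P_1=\frac{JY}{2(1-bJ)},$$
and in case (iii)
$$P_0=\frac{aY}d,\qquad P_1=a\Big(\frac{m''Y^2}{2d^3}+\frac{YY'}{d^2}\Big)+\frac{Y^2}{4d}-\frac L2+\text{const}.$$

### 1.4 Linear statistics and characteristic functions

The next theorem handles low frequencies in the Gaussian regimes. We write $\kappa_p$ for the $p$-th cumulant and set $\epsilon_0=10^{-3}$.

**Theorem 1.6 (Linear statistics).**

(a) Every joint cumulant of $\xi$ of order $p$ has an asymptotic expansion in the powers $N^{-j/2}$, $j\ge\max\{p-2,0\}$.

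(b) For every $D$, every multi-index $\gamma$ and all sufficiently large $K$, uniformly in real $|\mathbf t|\le N^{\epsilon_0}/2$,
$$\partial_{\mathbf t}^\gamma\,\mathbb E e^{i\mathbf t\cdot\xi}=\partial_{\mathbf t}^\gamma\exp\Big(\sum_{p\le K}\frac{i^p}{p!}\kappa_p(\mathbf t\cdot\xi)\Big)+O(N^{-D}).$$

The proof adapts the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [CGTV].

For sums of independent variables, an expansion such as (1.2) fails when the summands are lattice valued. The next theorem shows that the free energy has no such obstruction.

**Theorem 1.7 (High frequencies).** Let $\epsilon>0$.

(a) In case (i), there is $c>0$ such that $\mathbb Ee^{itX_N}=O(N^{-1/3-c})$ for $N^\epsilon\le|t|\le N^{1/3}$.

(b) In cases (ii) and (iii), for every $D$, we have $\mathbb Ee^{itX_N}=O(N^{-D})$ for $N^\epsilon\le|t|\le N^D$.

For (a), we translate the eigenvalues near the edge together. For (b), we isolate the contribution of long cycles or paths by repeated differencing. This device is familiar from the work of Götze [Gö] and from local limit theorems for subgraph counts [SS].

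### 1.5 Organization

Section 2 deduces Theorem 1.3, and Section 3 proves Theorem 1.5. Section 4 proves Theorem 1.6 and computes $Q_1$. Section 5 proves Theorem 1.7(b). Sections 6–8 contain the estimates for the spin glass regime.

**Notational Remark 1.8.** A quantity is *negligible* if it is $O(N^{-D})$ for every $D$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $X\prec X'$ or $X=O_\prec(X')$ if $|X|\le N^\epsilon X'$ w.o.p. for each $\epsilon>0$. Such bounds pass to expectations for variables with polynomially bounded moments, and we use this without comment. The constants $C,c>0$ do not depend on $N$.

## 2 Proof of Theorem 1.3

We use Esseen's inequality. Let $F^1$ be a distribution function, and let $F^2$ be a function of bounded variation with the same limits at $\pm\infty$. If $\varphi^1,\varphi^2$ are their Fourier–Stieltjes transforms, then
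$$\|F^1-F^2\|_\infty\le C\int_{-T}^T\frac{|\varphi^1(t)-\varphi^2(t)|}{|t|}dt+\frac CT\|(F^2)'\|_\infty.\tag{2.1}$$

### 2.1 Paramagnetic and ferromagnetic regimes

Let $|t|\le N^{\epsilon_0/2}$. Insert (1.6) into $e^{itX_N}$ and expand the factor $e^{it(X_N-P_0)}$ in powers of $N^{-1/2}$. Since $P_0$ is affine, the expectation of each term is a linear combination of derivatives of $\mathbb Ee^{i\mathbf t\cdot\xi}$ at $\mathbf t=t\nabla P_0$.

Now apply Theorem 1.6. The term of order $N^{-j/2}$ in the exponent has degree at most $j+2$ in $\mathbf t$, so the terms with $j\ge1$ can be expanded as well. For each $K$ we obtain
$$\mathbb Ee^{itX_N}=e^{ift-\alpha t^2/2}\Big(1+\sum_{k=1}^KN^{-k/2}Q_k(it)\Big)+O(N^{-K/4}).\tag{2.2}$$
The leading factor is identified by [BL], and setting $t=0$ gives $Q_k(0)=0$.

Apply (2.1) with $T=N^K$. For $|t|\le N^{-K}$ use $\mathbb E|X_N|\le CN$. For $N^{-K}\le|t|\le N^{\epsilon_0/2}$ use (2.2), and for larger $|t|$ use Theorem 1.7(b). This proves (1.2) with the error $O(N^{1-K/4})$. Since $K$ is arbitrary and each $Q_k(-\partial_x)\Phi$ is bounded, (1.2) follows as stated. Formulas (1.3) and (1.4) are proved in Section 4.2.

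### 2.2 Spin glass regime

Let $\epsilon=c_0/10$. Fix a real even Schwartz function $k$ whose Fourier transform equals $1$ on $[-1,1]$, and set
$$\phi(y)=\phi_x(y)=\int_{-\infty}^{N^\epsilon(x-y)}k(s)\,ds .$$
The following propositions are proved in Sections 6 and 8.

**Proposition 2.1.** Uniformly in $x\in\mathbb R$, we have $\mathbb E|\phi'(X_N)|\le C$ and
$$\mathbb E\phi(X_N)=\mathbb E^{\rm GOE}\phi(X_N)+O(N^{-1/3}).$$

**Proposition 2.2.** Uniformly in $x\ge x_0$, $\mathbb E^{\rm GOE}\phi(X_N)$ equals the right side of (1.1).

Apply (2.1) with $F^2(x)=\mathbb E\phi_x(X_N)$ and $T=N^{1/3}$. The two transforms agree for $|t|\le N^\epsilon$. Theorem 1.7(a) and Proposition 2.1 therefore give
$$\mathbb P(X_N\le x)=\mathbb E\phi_x(X_N)+O(N^{-1/3}).$$
The two propositions now imply (1.1). ∎

## 3 Proof of Theorem 1.5

### 3.1 Estimates from random matrix theory

The estimates in this subsection hold whenever the $A_{ij}$ are independent and centered, with off-diagonal variance $1$ and uniformly bounded moments.

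**Lemma 3.1** ([EYY, KY, HKR]). Let $\gamma_k$ be the classical locations for $\rho$, and let $\mathbf x,\mathbf y$ be deterministic unit vectors. Then
$$|\lambda_k-\gamma_k|\prec N^{-2/3}\min\{k,N+1-k\}^{-1/3}.$$
Uniformly in $|z|\le C$ with $\eta=\operatorname{Im}z\ge N^{-1+c}$,
$$\langle\mathbf x,(G(z)-m(z))\mathbf y\rangle\prec\sqrt{\frac{|\operatorname{Im}m|}{N\eta}}+\frac1{N\eta}.\tag{3.1}$$
On compact subsets of $\mathbb C\setminus[-2,2]$, the left side of (3.1) is $O_\prec(N^{-1/2})$.

In particular, $L$, $Y$ and their derivatives are $O_\prec(1)$ near $z_0$. Also, the overlap of $\mathbf x$ with each eigenvector of $H$ is $O_\prec(N^{-1/2})$.

Set $\zeta_k=N^{2/3}(\lambda_k-2)$, $\eta_*=N^{-2/3}$ and $z_*=2+i\eta_*$.

**Lemma 3.2.**

(a) For the GOE, $\zeta_1$, $\zeta_2$ and $\zeta_1-\zeta_2$ have uniformly bounded densities and moments.

(b) For the GOE, $\mathbb P(\zeta_1\le x)=F_{\rm TW}(x)+O(N^{-1/3})$ uniformly on each half-line $x\ge x_0$.

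(c) For general disorder, $\mathbb P(\Omega^c)=O(N^{-c_0})$ if $c_0$ is small enough.

*Proof.* (a) The ordered GOE eigenvalues have a log-concave joint density. Hence the three variables are log-concave. They converge to nondegenerate limits, which implies the claim.

(b) This is contained in [JM] for even $N$. Odd $N$ follows by interlacing, because changing $N$ by one changes the centering by $O(N^{-1/3})$ on the scale of $\zeta_1$.

(c) By [LY, Theorem 3.7 and Remark 3.4], the joint distribution function of $(\zeta_1,\zeta_2)$ agrees with that of the GOE up to shifts and errors of size $N^{-\delta}$, for some $\delta>0$. By (a), the probabilities of any rectangle then differ by $O(N^{-\delta})$. Cover $\{0\le x_1-x_2\le N^{-c_0},\ |x_1|\le N^{c_0}\}$ by $O(N^{2c_0})$ disjoint squares of side $N^{-c_0}$. Rigidity and (a) give $\mathbb P(\Omega^c)\le CN^{-c_0}+CN^{2c_0-\delta}$. Take $c_0\le\delta/3$. ∎

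### 3.2 Integral representation

Let $M$ be any symmetric matrix, with eigenvalues $\mu_1\ge\dots\ge\mu_N$. For $\gamma>\mu_1$, let $p$ be the density of $\sum_kg_k^2/(\gamma-\mu_k)$, where the $g_k$ are independent standard Gaussians. Polar coordinates and Laplace inversion give the formula of [KTJ]:
$$Z(M)=\frac{C_Ne^{Nb\gamma/2}\,p(Nb)}{\det(\gamma-M)^{1/2}}=\frac{C_N}{4\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{e^{Nbz/2}\,dz}{\det(z-M)^{1/2}},\tag{3.2}$$
where $C_N=2\Gamma(N/2)(N\beta)^{1-N/2}\sim2b\sqrt{\pi N}(be)^{-N/2}$.

If $\mu_1>\mu_2$, set $S=\sum_{k\ge2}g_k^2/(\mu_1-\mu_k)$. Integrating out $g_1$ and letting $\gamma\downarrow\mu_1$ yields
$$Z(M)=C_Ne^{Nb\mu_1/2}\prod_{k\ge2}(\mu_1-\mu_k)^{-1/2}\;\mathbb E_g\big[(2\pi(Nb-S))^{-1/2};S<Nb\big].\tag{3.3}$$

The density of $c_1g_1^2+c_2g_2^2$ is at most $(4c_1c_2)^{-1/2}$. So $p$ and the density of $S$ are bounded when $\gamma$ and $\|M\|$ are. In particular, events of negligible $g$-probability contribute negligibly to the expectation in (3.3).

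### 3.3 Proof

**Spin glass regime.** Write $G(z)=\mathbf u\mathbf u^T/(z-\lambda_1)+\tilde G(z)$. Then
$$\det(z-H-E)=\prod_{k\ge2}(z-\lambda_k)\cdot\det(1-\tilde GE)\cdot\big(z-\lambda_1-\langle\mathbf u,E(1-\tilde GE)^{-1}\mathbf u\rangle\big).\tag{3.4}$$

Work on $\Omega$, in the disc $|z-\lambda_1|\le\frac12N^{-2/3-c_0}$. Rigidity gives
$$\sum_{k\ge2}\Big|\frac1{z-\lambda_k}-\frac1{z_*-\lambda_k}\Big|\prec N^{2/3+c_0},\qquad\sum_{k\ge2}\frac1{z-\lambda_k}=N+O(N^{3/4}).$$
By (3.1) at $z_*$ and delocalization, the compression of $\tilde G(z)$ to $\mathcal V$ is $1+O(N^{-1/4})$ in the disc. By monotonicity, its norm is at most $1+o(1)$ for all real $z\ge\lambda_1$.

By Rouché's theorem, $H+E$ therefore has exactly one eigenvalue in the disc, and it has none to the right of it. This eigenvalue is
$$\mu_1=\lambda_1+\langle\mathbf u,E(1-E)^{-1}\mathbf u\rangle+O_\prec(N^{-5/4}).$$
Differentiating (3.4) at $\mu_1$ gives
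$$\sum_{k\ge2}\log(\mu_1-\mu_k)=\Pi+\frac N2+N(\mu_1-2)+\log\det(1-E)+O_\prec(N^{-1/4}).$$

The coefficients of $S$ are $O(N^{2/3+c_0})$, and by interlacing their sum is $N+O(N^{3/4})$. Hence $S=N+O(N^{6/7})$ outside an event of negligible $g$-probability. Substituting into (3.3) proves (1.5).

**Paramagnetic regime.** We use
$$\det(z-M)=\exp\Big(N\!\int\log(z-x)\,d\rho(x)+L(z)\Big)\Big(1-Jm(z)-\frac{JY(z)}{\sqrt N}\Big).\tag{3.5}$$
The last factor is $1-bJ+o(1)>0$ at $z_0$. So $z_0>\mu_1$ w.o.p., and we take $\gamma=z_0$ in (3.2).

On the contour, $|\det(z-M)/\det(z_0-M)|\ge(1+c|z-z_0|^2)^{N/2}$. Hence for any $c'>0$ we may restrict to $z=z_0+iy/\sqrt N$ with $|y|\le N^{c'}$. Since $m(z_0)=b$, Taylor expansion writes the integrand as its value at $z_0$, times $e^{-dy^2/4}$, times a series in $N^{-1/2}$ whose coefficients are polynomials in $y$ and $\xi$.

Integrate term by term, use Stirling's series for $C_N$, and take the logarithm. This gives (1.6). Odd powers of $y$ integrate to zero, so the only term of order $N^{-1/2}$ comes from the last factor of (3.5) at $z_0$. This gives $P_1$.

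**Ferromagnetic regime.** By (3.5), $\mu_1$ solves $m(\mu_1)+N^{-1/2}Y(\mu_1)=1/J$. By interlacing, $\mu_2\le\lambda_1$. Iterating the equation, we find that $y=\sqrt N(\mu_1-z_0)$ has an expansion of the form (1.6), beginning with
$$y=\frac Yd+\frac1{\sqrt N}\Big(\frac{m''Y^2}{2d^3}+\frac{YY'}{d^2}\Big)+\cdots.$$

The sum $\sum_{k\ge2}\log(\mu_1-\mu_k)$ is the value at $\mu_1$ of $\log[\det(z-M)/(z-\mu_1)]$. The cumulants of $S$ are constant multiples of the derivatives of this function. By (3.5), all of these have expansions with polynomial coefficients.

The variable $S/N$ concentrates exponentially near $1/J<b$. We may therefore expand $(b-S/N)^{-1/2}$ about $S/N=1/J$ in (3.3). This proves (1.6), with
$$X_N=ay+N^{-1/2}\big(\tfrac d4y^2-\tfrac12L(z_0)+\text{const}\big)+O_\prec(N^{-1}).$$
The formulas for $P_0$ and $P_1$ follow. ∎

## 4 Linear statistics

We use the moment inequality of [BBLM, Theorem 2]. Let $U$ be a function of independent variables, and let $U^{(e)}$ be obtained by resampling the variable $e$. Write $\mathbb E'$ for the average over the resampled variable. Then, for $p\ge2$,
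$$\|U-\mathbb EU\|_p\le C\sqrt p\,\Big\|\Big(\sum_e\mathbb E'|U-U^{(e)}|^2\Big)^{1/2}\Big\|_p.\tag{4.1}$$

### 4.1 Proof of Theorem 1.6

By polarization, it suffices to study $\omega\cdot\xi$, uniformly in $|\omega|\le1$. This variable has the form
$$\operatorname{Tr}f_1(H)-N\!\int f_1\,d\rho+\sqrt N\Big(\langle\mathbf v,f_2(H)\mathbf v\rangle-\int f_2\,d\rho\Big),\tag{4.2}$$
with $f_1,f_2$ analytic near $[-2,2]$.

Truncate the entries of $A$ at $N^{\epsilon_0}$, recenter them, and restore the off-diagonal variance. Replace $f_1,f_2$ by their Chebyshev sums of degree $q=\lceil N^{\epsilon_0}\rceil$. Keeping these laws and polynomials fixed, let $S_n$ be the statistic (4.2) for matrices of size $n$.

For $\sqrt N\le n\le N$, $S_n$ is w.o.p. negligibly close to the original statistic of size $n$. Let $p_0=\lfloor N^{10\epsilon_0}\rfloor$.

**Step 1: a moment bound.** We claim that
$$\|S_n\|_p\le\sqrt p\,N^{3\epsilon_0}\qquad(p\le p_0,\ \sqrt N\le n\le N).\tag{4.3}$$

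By Talagrand's inequality for convex Lipschitz functions, $\|H\|>2+\delta_0$ has probability at most $C\exp(-cnN^{-2\epsilon_0})$. Since $|S_n|\le N^{Cq}$ always, this event is irrelevant for $p\le p_0$.

On its complement, write $S_n$ as a contour integral of $\operatorname{Tr}G$ and $\sqrt n\langle\mathbf v,G\mathbf v\rangle$, along a fixed contour on which $\|G\|$ and the Chebyshev sums are bounded. Suppose that $H_{ij}$ changes by $\delta=O(n^{-1/2}N^{\epsilon_0})$. With $\mathbf y=G\mathbf v$, the two integrands change by at most
$$C\big(|\delta||(G^2)_{ij}|+\delta^2\big)\qquad\text{and}\qquad C\sqrt n\big(|\delta||y_iy_j|+\delta^2(|y_i|+|y_j|)^2\big).$$
The squares of these bounds sum over $i,j$ to $O(N^{4\epsilon_0})$. Now (4.1) and $S_n\prec1$ give (4.3). Consequently
$$|\kappa_p(S_n)|\le(2p)^p\,\mathbb E|S_n|^p\le N^{20\epsilon_0p}.\tag{4.4}$$

**Step 2: polynomial dependence on $n$.** We claim that $\kappa_p(S_n)=\pi_p(n^{-1/2})$, where $\pi_p$ is a polynomial of degree at most $p(q+1)$ that vanishes to order at least $p-2$ at $0$.

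Expand the cumulant over $p_1$ closed walks, which come from the trace, and $p_2=p-p_1$ walks with free endpoints. A configuration with $\ell$ steps and $v$ vertices contributes an $n$-independent joint cumulant times
$$n^{-(\ell+p_2)/2}\,n(n-1)\cdots(n-v+1).$$
The joint cumulant vanishes unless every edge is used at least twice and the walks are connected through shared edges.

Let $p\ge2$ and fix a spanning tree. The excess $\ell-2(v-1)$ counts the steps off the tree, together with the uses of tree edges beyond the second. We show that it is at least $p_1$.

- A closed walk that leaves the tree supplies one unit of excess.
- A closed walk inside the tree uses each of its edges at least twice. Assign it to an edge that it shares with another walk. An edge assigned $j\ge1$ walks is used at least $\max\{2j,3\}\ge j+2$ times, so it supplies $j$ units.

Thus $v-(\ell+p_2)/2\le1-p/2$, as claimed. For $p=1$, there are no positive powers of $n$, because Lemma 3.1 gives $\mathbb ES_n=n^{o(1)}$ as $n\to\infty$.

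**Step 3: Markov's inequality.** Let $I=[0,N^{-1/4}]$. The points $n^{-1/2}$, $\sqrt N\le n\le N$, form a net in $I$ of mesh $O(N^{-1/4}|I|)$. For $p\le p_0$, the degree of $\pi_p$ is at most $N^{12\epsilon_0}$.

Markov's inequality for polynomials states that $\|\pi'\|_I\le2(\deg\pi)^2|I|^{-1}\|\pi\|_I$. It first extends (4.4) from the net to $I$, with a factor $2$. It then gives
$$\|\pi_p^{(j)}\|_I\le2N^{20\epsilon_0p}\big(2N^{1/4+24\epsilon_0}\big)^j.$$
Hence, for $N/4\le n\le N$, the Taylor polynomial of $\pi_p$ at $0$ of degree $K-1$ approximates $\kappa_p(S_n)$ with error at most $2N^{20\epsilon_0p-K/5}$. Taking $K=p-2$ and using Step 2,
$$|\kappa_p(S_N)|\le N^{-p/30}\qquad(3\le p\le p_0).\tag{4.5}$$

Fix $p$, and let $c_j(N)$ be the Taylor coefficients of $\pi_p$. For $N\le N'\le2N$, the Taylor polynomials constructed at $N$ and at $N'$ approximate the same original cumulants for $N/2\le n\le N$. All norms on polynomials of a fixed degree are equivalent, so
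$$c_j(N)-c_j(N')=O(N^{j/2+20\epsilon_0p-K/5}).$$
As $K$ is arbitrary, $c_j(N)$ converges with a negligible error. This proves (a).

**Step 4: the characteristic function.** Let $|t|\le N^{\epsilon_0}$ be real. By (4.3), $\mathbb Ee^{itS_N}$ differs from its Taylor polynomial of degree $p_0-1$ by at most $2^{-p_0}$.

The entire function
$$\Psi(t)=\exp\Big(\sum_{p<p_0}\frac{(it)^p}{p!}\kappa_p(S_N)\Big)$$
has the same Taylor polynomial. By (a) and (4.5), $|\Psi|\le\exp(CN^{2\epsilon_0})$ on the complex disc of radius $2N^{\epsilon_0}$. Cauchy's estimate shows that $\mathbb Ee^{itS_N}-\Psi(t)$ is negligible.

For real $t$ we have $|\Psi(t)|\le C$. By (4.5), deleting the terms with $p>K$ costs $O(N^{-K/40})$. This proves (b) for $\gamma=0$. Each fixed derivative of either side is polynomially bounded, so the general case follows by interpolation. ∎

### 4.2 Computation of $Q_1$

**Paramagnetic regime.** Put $u=it$ and $s=u/2$. We first consider $L=L(z_0)$.

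Suppose that the diagonal entries are symmetric. In Step 2, a term of order $n^{-1/2}$ in a cumulant of $L$ requires an odd $\ell$ and excess at most $3$. All walks are closed, so the edges of odd multiplicity form a nonempty graph with even degrees. A cycle of length at least $3$ in this graph would force excess at least $5$. Hence the graph contains a loop, and the term vanishes by symmetry. So $\mathbb Ee^{-sL}$ has no correction of order $N^{-1/2}$.

For a general diagonal, replace the $A_{ii}$ one at a time by their symmetrizations. As a function of $h=H_{ii}$, $e^{-sL}$ is proportional to $(1-hg)^{-s}$, where $g$ is the value of $G_{ii}(z_0)$ at $h=0$. We have $g=b+O_\prec(N^{-1/2})$. Summing the third-order Taylor terms gives the relative correction
$$N^{-1/2}\,\frac{w_3b^3}6\,s(s+1)(s+2).\tag{4.6}$$

Next, $\mathbb EY\to W_3b^4$ and $\operatorname{Cov}(L,Y)\to-W_3b^4$. This is the joint limit theorem for the outlier and a partial linear statistic [BLW, Theorem 2.3], applied with the auxiliary coupling $1/b>1$. Indeed, by (3.5), these two variables equal $Y/d$ and $L+\text{const}$, up to $o(1)$. So $P_1$ contributes the relative correction
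$$N^{-1/2}\,\frac{uJ}{2(1-bJ)}\,W_3b^4\Big(1+\frac u2\Big).$$
Adding (4.6) proves (1.3).

**Remark 4.1.** Change $\mathbb EA_{11}^4$ by $\delta$, keeping the lower moments fixed. The same replacement changes $Q_2$ by $\delta b^4s(s+1)(s+2)(s+3)/24$. Thus, with the other parameters fixed, $Q_2$ vanishes identically for at most one value of $\mathbb EA_{11}^4$.

**Ferromagnetic regime.** By Section 2.1, the coefficient of $u^3$ in $Q_1$ has two parts. The first is $\lim\sqrt N\kappa_3(P_0)/6$. The second is the quadratic part of $P_1$, evaluated at $\lim\operatorname{Cov}(\xi,P_0)$. There are no higher powers of $u$.

When $p_1=0$ in Step 2, the leading order comes only from trees with every edge used twice. The required limits are therefore the same as for the GOE.

For the GOE, the coordinates of $\mathbf v$ in the eigenbasis are uniform on the unit sphere and independent of the eigenvalues. If $\mathbf x$ is uniform on the sphere and $\sum a_k=0$, then $\sum a_kx_k^2$ has second and third moments
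$$\frac{2\sum a_k^2}{N(N+2)}\qquad\text{and}\qquad\frac{8\sum a_k^3}{N(N+2)(N+4)}.$$
Hence
$$\operatorname{Var}Y\to2d\theta^2,\qquad\operatorname{Cov}(Y,Y')\to2\theta d-m'',\qquad\sqrt N\kappa_3(Y)\to8\big(\tfrac12m''-3\theta d+2\theta^3\big).$$
Since $m''=2d^3/\theta^3$, the coefficient of $u^3$ is
$$\frac{a^3}{d^3}\Big[\tfrac43\big(\tfrac12m''-3\theta d+2\theta^3\big)+2m''\theta^4+2\theta^2(2\theta d-m'')\Big]+\frac{a^2\theta^4}d=\tfrac43a^3\theta^3+a^2\theta^2(1-\theta^2).$$
This is (1.4), as $\theta=1/J$.

## 5 Proof of Theorem 1.7(b)

We may assume $D\ge1$ and $\epsilon\le1$. Let $k=\lceil4D\rceil$. Put $k'=k$ in case (ii) and $k'=k+1$ in case (iii), and let $\delta=\epsilon/(4k')$. Choose an integer $n$ such that $r=\sqrt{n/N}$ satisfies $|t|r^{k'}\asymp N^\delta$. Then
$$N^{-1/4}\le r\le N^{-3\delta}.$$

Choose disjoint sets $V_0,\dots,V_k$ of $n$ indices each, except that $V_k=V_0$ in case (ii). Let $V$ be their union. The entries indexed by $V_{j-1}\times V_j$ form the $j$-th block. Thus the blocks form a cycle in case (ii) and a path in case (iii).

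Obtain $H^\circ$ from $H$ by resampling all $k$ blocks, and set $B=H-H^\circ$. Then $\|B\|\prec r$. The matrix $H^\circ$ has the law of $H$, so its resolvent $G^\circ$ satisfies Lemma 3.1. We condition on $H^\circ$.

### 5.1 Expansion in the blocks

Near $z_0$,
$$L=L^\circ-\sum_{\ell\ge1}\frac1\ell\operatorname{Tr}(G^\circ B)^\ell,\qquad Y=Y^\circ+\sqrt N\sum_{\ell\ge1}\mathbf w^TB(G^\circ B)^{\ell-1}\mathbf w,$$
where $\mathbf w$ is the restriction of $G^\circ\mathbf v$ to $V$. We have $w_i\prec N^{-1/2}$, so $\|\mathbf w\|\prec r$. Truncating the series at a large fixed order gives
$$\xi=\bar\xi+\sum_\ell\xi_\ell$$
up to an arbitrarily high power of $N^{-1}$. Here $\bar\xi$ depends only on $H^\circ$, and $\xi_\ell$ is the term of degree $\ell$ minus its conditional mean. We claim that
$$\xi_\ell\prec r^\ell\ \text{ for the $L$-components},\qquad\xi_\ell\prec r^{\ell+1}\ \text{ for the $Y$-components}.\tag{5.1}$$

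We apply (4.1), expanding the effect of resampling the entry $(i,j)$ in powers of its increment, which is $O_\prec(N^{-1/2})$.

For the trace, the first-order term is $O_\prec(N^{-1/2}|[(G^\circ B)^{\ell-1}G^\circ]_{ij}|)$. The higher terms are $O_\prec(N^{-1}r^{\ell-2})$. In both cases the squares sum over $i,j\in V$ to $O_\prec(r^{2\ell})$.

For $Y$, a term of order $h$ is $O_\prec(N^{(1-h)/2}|y_{i'}y'_{j'}|)$ with $i',j'\in\{i,j\}$. The vectors $\mathbf y,\mathbf y'$ do not depend on $(i,j)$, and $\|\mathbf y\|\|\mathbf y'\|\prec r^{\ell-h+2}$. For $h=1$ we have $i'\ne j'$, so the squares sum to $O_\prec(r^{2\ell+2})$. For $h\ge2$ they sum to $O_\prec(n^{2-h}r^{2\ell+2})$.

Derivatives in $z$ are handled by Cauchy's formula. This proves (5.1). It also follows that $\bar\xi\prec1$.

### 5.2 Differencing

Insert this expansion into (1.6), with $K$ large. We may then replace $X_N$ by a polynomial $\mathcal P$ of bounded degree in the block entries.

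Take two independent copies of each block. Let $\Delta_j$ denote the difference between the two values of the $j$-th block, and set $\Delta=\Delta_1\cdots\Delta_k$. Applying the Cauchy–Schwarz inequality $k$ times gives
$$|\mathbb Ee^{it\mathcal P}|^{2^k}\le\mathbb Ee^{it\Delta\mathcal P}.\tag{5.2}$$

The operator $\Delta$ annihilates polynomials of degree less than $k$. By (5.1), the terms $N^{-j/2}P_j$ with $j\ge1$ therefore contribute $O_\prec(N^{-1/2}r^k)$ to $\Delta\mathcal P$. Since $N^{-1/2}\le r^2$, this is $O_\prec(r^{k'+1})$. The terms of $P_0$ of degree greater than $k$ obey the same bound.

The term of degree $k$ becomes a multilinear form in the block differences $\tilde B_1,\dots,\tilde B_k$. Such a form is $O_\prec$ of its conditional $L^2$ norm. For each ordering and orientation of the blocks, this norm factors into Hilbert–Schmidt norms of $n\times n$ blocks of $G^\circ(z_0)$ and, in case (iii), norms of parts of $\mathbf w$.

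Every block of $G^\circ(z_0)-\theta$ has Hilbert–Schmidt norm $O_\prec(r\sqrt n)$. Replacing $G^\circ$ by $\theta$ thus costs $O_\prec(r^{k'+1})$. We obtain
$$\Delta\mathcal P=\mathcal T+\mathcal R,\qquad t\mathcal R\prec N^{-2\delta},\tag{5.3}$$
where $\mathcal R$ is a polynomial of bounded degree and
$$\mathcal T=\begin{cases}\theta^k\operatorname{Tr}(\tilde B_1\cdots\tilde B_k)&\text{in case (ii)},\\[2pt](2a/d)\,\theta^{k-1}\sqrt N\;\mathbf w_{V_0}^T\tilde B_1\cdots\tilde B_k\mathbf w_{V_k}&\text{in case (iii)}.\end{cases}$$

### 5.3 Integration over the last block

Write $\mathcal T=\sum c_{ij}(A_{ij}-A'_{ij})$, where the sum runs over the last block. The coefficients $c_{ij}$ depend on the other variables.

If $\mathbf x$ is independent of $\tilde B_j$, the law of large numbers gives $\|\mathbf x^T\tilde B_j\|\ge r\|\mathbf x\|$ w.o.p. Testing $G^\circ\mathbf v$ against the normalized indicator of $V_j$ gives $\|\mathbf w_{V_j}\|\ge\theta r/2$ w.o.p. Together with the moment bound for multilinear forms, these facts yield
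$$\sum c_{ij}^2\ge cr^{2k'},\qquad\max|c_{ij}|\prec r^{k'}/n .$$
Hence, w.o.p., $\max|tc_{ij}|=o(1)$ and $\sum t^2c_{ij}^2\ge cN^{2\delta}$.

Condition on all variables outside the last block. By (5.3), we may replace $e^{it\mathcal R}$ by a Taylor polynomial of large fixed order, with an error that is an arbitrarily high power of $N^{-1}$. The result is a sum of polynomially many monomials of bounded degree. Their coefficients are polynomially bounded w.o.p.

For each monomial, the conditional expectation of its product with $e^{it\mathcal T}$ factors over $(i,j)$. All but boundedly many factors equal $|\mathbb Ee^{itc_{ij}A_{12}}|^2\le e^{-t^2c_{ij}^2/2}$. The product is therefore $O(e^{-cN^{2\delta}})$. Thus the right side of (5.2) is negligible. ∎

## 6 Comparison of disorders

From now on we are in the spin glass regime. We write $\mathbb G$ for the Gibbs average and $\partial_{ij}$ for the derivative in the entry $H_{ij}=H_{ji}$.

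**Lemma 6.1.** Every fixed derivative of positive order of $E\mapsto\log Z(H+E)$ is $O_\prec(1)$, uniformly on $\mathcal E(\mathcal V)$.

*Proof.* Let $G_{\mathcal V}$ be the compression of $G$ to $\mathcal V$. The compression of $(z-H-E)^{-1}$ is $(1-G_{\mathcal V}E)^{-1}G_{\mathcal V}$. Since $|m|\le1$, (3.1) shows that it is bounded w.o.p. for $\operatorname{Im}z=N^{-1+c}$. So every unit vector $\mathbf x\in\mathcal V$ has overlap $O_\prec(N^{-1/2})$ with every eigenvector of $H+E$.

The Gibbs measure is invariant under sign changes in the eigenbasis. Khintchine's inequality therefore gives $\mathbb G|\langle\mathbf x,\sigma\rangle|^p\prec1$ for each $p$. The derivatives in question are joint Gibbs cumulants of products of such linear forms. ∎

The same delocalization shows that $\partial_J\mu_k\prec N^{-1}$, so the eigenvalues of $M$ are rigid. Moreover, [BL, Theorem 1.5(i)] for $J=0$ and Lemma 6.1 give
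$$X_N=\zeta_1+O_\prec(N^{-1/3}).\tag{6.1}$$

Consider two disorders, possibly depending on $N$, with uniformly bounded moments. Let $\delta W_4$ and $\delta w_2$ be the differences of their parameters, second minus first. Form $H$ by drawing each entry from the second disorder with probability $\tau$, and from the first otherwise.

**Lemma 6.2.** Let $\mathcal Q=\psi(\log Z(M))$, where the derivatives of $\psi$ of orders $1$ to $9$ are bounded by $\Lambda$. Then
$$\frac d{d\tau}\mathbb E\mathcal Q=\frac{\delta W_4}{24N^2}\sum_{i<j}\mathbb E\partial_{ij}^4\mathcal Q+\frac{\delta w_2}{2N}\sum_i\mathbb E\partial_{ii}^2\mathcal Q+O_\prec(\Lambda N^{-1/2}).$$

*Proof.* The derivative in $\tau$ is the sum of the changes caused by replacing one entry. Expand about the value $0$ of that entry, to fourth order off the diagonal and to second order on it. Lemma 6.1 bounds the remainders. It also allows us to restore the entry in the two displayed sums.

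Only the third-order terms remain. It suffices to show that
$$\mathbb E\,\partial_{ij}^3\mathcal Q\big|_{H_{ij}=0}\prec\Lambda N^{-1}\qquad(i\ne j).\tag{6.2}$$
Terms of this type are called unmatched in [SX]. We bound them by sign symmetry.

Set $H_{ij}=0$ and let $s,s'\in[-1,1]$. For $k\ne i,j$, multiply each $H_{ik}$ by an independent sign of mean $s$, and each $H_{jk}$ by an independent sign of mean $s'$. Multiply $v_i$ by $s$ and $v_j$ by $s'$. Let $q(s,s')$ be the resulting expectation of $\partial_{ij}^3\mathcal Q$.

At the corners of the square, these operations conjugate $M$ by a diagonal matrix of signs, which preserves $Z$. Hence $q(s,s')=ss'q(1,1)$ at the corners, and
$$4q(1,1)=\iint\partial_s\partial_{s'}q\,ds\,ds'.$$

The derivative $\partial_s$ has two parts.

- It replaces one $H_{ik}$ by $-H_{ik}$. These variables have the same first two moments, so Taylor's formula gives a factor $N^{-3/2}$ for each of the $N-2$ choices of $k$.
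- It differentiates the spike, in a direction of bounded rank and norm $O(N^{-1/2})$.

The same holds for $\partial_{s'}$, which acts on different entries of $H$. The mixed derivative of the spike itself has norm $O(N^{-1})$. Lemma 6.1 thus gives $\partial_s\partial_{s'}q\prec\Lambda N^{-1}$, which proves (6.2). ∎

*Proof of Proposition 2.1.* Interpolate between the GOE and the given disorder. We have $|\phi'|\le C\tilde\phi$, where $\tilde\phi(y)=N^\epsilon/(1+N^{2\epsilon}(y-x)^2)$.

For the GOE, (6.1) and Lemma 3.2(a) give $\mathbb E\tilde\phi(X_N)\le C$. By Lemmas 6.1 and 6.2, this expectation changes by $O_\prec(N^{-1/3+2\epsilon})$ along the interpolation. So $\mathbb E|\phi'(X_N)|\le C$ for every $\tau$.

Now take $\mathcal Q=\phi(X_N)$. Then
$$\partial_{ij}^4\mathcal Q=\frac{\phi'(X_N)\,\partial_{ij}^4\log Z}{(\beta-\frac12)N^{1/3}}+O_\prec(N^{-2/3+2\epsilon}),$$
and the analogous formula holds for $\partial_{ii}^2\mathcal Q$.

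On $\Omega$, apply (1.5) with $E=J\mathbf v\mathbf v^T+h(\mathbf e_i\mathbf e_j^T+\mathbf e_j\mathbf e_i^T)$. The left side and the explicit terms on the right have fifth $h$-derivatives of size $O_\prec(1)$. Finite differences with step $N^{-1/40}$ show that their fourth derivatives at $h=0$ differ by $o(1)$. With $\mathbf y=(1-J\mathbf v\mathbf v^T)^{-1}\mathbf u$, we obtain
$$|\partial_{ij}^4\log Z|\le C(1+Ny_i^2+Ny_j^2).$$
In the same way, $|\partial_{ii}^2\log Z|\le C(1+Ny_i^2)$.

Since $\|\mathbf y\|\le C$, the averages of these bounds over the indices are $O(1)$. Thus $\Omega$ contributes $O(N^{-1/3})$ in Lemma 6.2. Its complement contributes $O_\prec(N^{-1/3+\epsilon-c_0})$. Integrating over $\tau$ completes the proof. ∎

## 7 Proof of Theorem 1.7(a)

We may assume that $\epsilon$ is small. Set
$$\nu=\epsilon/4,\qquad T=N^{-1/3-\nu},\qquad\ell=N^{-2/3+\nu}.$$
Replace $H$ by $\sqrt{1-T}H+\sqrt TW$, where $W$ is an independent GOE matrix. This changes $W_4$ and $w_2$ by $O(T)$. By Lemmas 6.1 and 6.2, it changes $\mathbb Ee^{itX_N}$ by $O_\prec(T)$ for $|t|\le N^{1/3}$. So it suffices to treat the new matrix.

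Let $\chi(x)=\chi_0((x-2)/\ell)$, where $\chi_0$ is a smooth bump that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Consider the flow $\dot M_s=\chi(M_s)$, $M_0=M$. It fixes the eigenvectors and translates the top eigenvalues. Write $U_s\Psi(M)=\Psi(M_s)$.

**Lemma 7.1.** For each $k$ and each smooth $\Psi$ with bounded derivatives,
$$|\mathbb E(U_s-1)^k\Psi(M)|\le C_k\big(|s|N^{2/3+2\nu}\big)^k\|\Psi\|_\infty .$$

*Proof.* The matrix $\sqrt{N/2}\,W$ is a standard Gaussian vector in the space of symmetric matrices. In these coordinates, the generator $\mathcal D$ of the flow is differentiation along $\mathcal X=\sqrt{N/(2T)}\,\chi(M)$.

The divergence operator is continuous between Gaussian Sobolev spaces, with constants independent of the dimension [Nu, Proposition 1.5.7]. Integrating by parts $k$ times and using Hölder's inequality gives
$$|\mathbb E\mathcal D^k\Psi|\le C_k\|\Psi\|_\infty\|\mathcal X\|_{k,p}^k$$
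for some $p=p(k)$. Here $\|\cdot\|_{k,p}$ sums the $L^p$ norms of the Hilbert–Schmidt norms of the derivatives of order at most $k$.

The divided differences of $\chi$ satisfy
$$|\chi[x_0,\dots,x_j]|\le C_j\,\ell\prod_{i=0}^j(\ell+|x_i-2|)^{-1}.$$
To see this, absorb the factors $(x-x_i)^{-1}$ with $|x_i-2|>3\ell$ into $\chi$, and use the mean value theorem for the remaining points.

By the Daleckii–Krein formula, the squared Hilbert–Schmidt norm of the $j$-th derivative of $\chi(M)$ in $M$ is at most $C_j\sum|\chi[\mu_{i_0},\dots,\mu_{i_j}]|^2$. Rigidity gives $\sum_i(\ell+|\mu_i-2|)^{-2}\le CN\ell^{-1/2}$ w.o.p. Hence, w.o.p.,
$$\|\nabla^j\mathcal X\|_{\rm HS}^2\le C_j\,\frac NT\,N\ell^{3/2}\,(T\ell^{-1/2})^j\le C_jN^{4/3+4\nu}.$$
These norms are always polynomially bounded, so $\|\mathcal X\|_{k,p}\le CN^{2/3+2\nu}$.

Finally, $(U_s-1)^k\Psi$ is the integral of $\mathcal D^kU_{s_1+\dots+s_k}\Psi$ over $[0,s]^k$. ∎

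**Lemma 7.2.** With overwhelming probability, for $|s|\le CN^{-2/3-\epsilon}$,
$$\frac d{ds}\log Z(M_s)=(\beta-\tfrac12)N+O(N\sqrt\ell),\qquad\frac{d^2}{ds^2}\log Z(M_s)=O(N^2\ell).$$

*Proof.* For such $s$, the eigenvalues $\mu_k$ of $M_s$ remain rigid. Let $y_k$ be $b$ times the squared $k$-th coordinate of $\sigma$ in the eigenbasis, so that $\sum y_k=Nb$. The two derivatives equal
$$\frac{Nb}2-\frac12\sum(1-\chi(\mu_k))\,\mathbb Gy_k,\qquad\frac12\sum(\chi\chi')(\mu_k)\,\mathbb Gy_k+\frac14\operatorname{Var}_{\mathbb G}\sum(1-\chi(\mu_k))y_k.\tag{7.1}$$
Only the indices in $I=\{k:\mu_k\le2-\ell\}$ contribute.

Take $\gamma=\mu_1+1/N$ in (3.2), and let $c_k=(\gamma-\mu_k)^{-1}$. We first show that $p(Nb)\ge e^{-N^\nu}$. Require $g_k^2\le N^{-2}$ for $2\le k\le N^{\nu/2}$. By rigidity, the terms with larger $k$ sum to $N+o(N)$ with probability at least $1/2$. The density of $c_1g_1^2=Ng_1^2$ near $N(b-1)$ is at least $c/N$. Multiplying the three bounds proves the claim.

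Let $|a_k|\le1$ be supported on $I$. Apply (3.2), with the same $\gamma$, to the eigenvalues $\mu_k\pm\ell a_k/2$. The corresponding density is bounded above, so
$$\mathbb G\exp\Big(\pm\frac\ell4\sum a_k(y_k-c_k)\Big)\le C\exp\Big(N^\nu+C\ell^2\sum_Ic_k^2\Big)\le\exp(CN\ell^{3/2}).$$
Hence $\sum a_k(y_k-c_k)$ has $L^2(\mathbb G)$ norm $O(N\sqrt\ell)$.

Rigidity also gives $\sum_Ic_k=N+O(N\sqrt\ell)$ and $\sum_I\mathbf 1\{\mu_k\ge2-2\ell\}\,c_k=O(N\sqrt\ell)$. Substituting these estimates into (7.1) proves the lemma. ∎

Now let $s=\pi N^{-2/3}/|t|$, $U=U_s$ and $\Psi=e^{itX_N}$. By Lemma 7.2, each application of $U$ changes the phase of $\Psi$ by $\pm\pi+O(\sqrt\ell)$. Consecutive changes differ by $O(N^{1/3}\ell/|t|)$. Thus, for each fixed $j$, w.o.p.,
$$U^j(1+U)^2\Psi=O\big(\ell+N^{1/3}\ell/|t|\big)=O(N^{-1/3-\nu}).$$

Choose $k\ge2/\epsilon$, and polynomials $q_1,q_2$ such that $q_1(x)(1+x)^2+q_2(x)(x-1)^k=1$. Substitute $x=U$, apply the identity to $\Psi$, and take expectations. The first term is $O(N^{-1/3-\nu})$. The second is $O(N^{-k\epsilon/2})$ by Lemma 7.1. ∎

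## 8 The Gaussian orthogonal ensemble

We prove Proposition 2.2. In this section $H$ is a GOE matrix and $\zeta=\zeta_1$.

### 8.1 The loop equation

Let $R(z)=\sqrt{z^2-4}=1/m-m$. Integration by parts in the eigenvalue density gives, for a function $\Psi$ of the eigenvalues,
$$\mathbb E\big[\Psi\,(L'^2-NRL'+\operatorname{Tr}G^2)\big]=-2\,\mathbb E\sum_k\frac{\partial_k\Psi}{z-\lambda_k}.\tag{8.1}$$
The next estimate and its proof follow Bourgade, Mody and Pain [BMP].

**Lemma 8.1.** If $\eta=\operatorname{Im}z\ge|z-2|/3$, then $\|L'(z)\|_p\le C_p/\eta$ for every $p$.

*Proof.* Let $\delta=L'/N$, $P=\delta(\delta-R)$ and $\Lambda=|\delta|+|R|$. Take $\Psi=P^{p-1}\bar P^p$ in (8.1). Since $\sum|z-\lambda_k|^{-2}\le N\Lambda/\eta$,
$$\mathbb E|P|^{2p}\le\mathbb E\Big[|P|^{2p-1}\frac\Lambda{N\eta}+C_p|P|^{2p-2}\frac{\Lambda^2}{(N\eta)^2}\Big].$$
Thus $\mathbb E|P|^{2p}\le C_p(N\eta)^{-2p}\,\mathbb E\Lambda^{2p}$.

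We have $\delta-R=N^{-1}\operatorname{Tr}G-1/m$ and $\operatorname{Im}\operatorname{Tr}G<0$. Hence $|\delta-R|\ge\operatorname{Im}(1/m)\ge c|R|$, and so $|P|\ge c|\delta|\Lambda$.

Both $|\delta|$ and $\Lambda$ are increasing functions of $|\delta|$. Therefore $\mathbb E|\delta|^{2p}\,\mathbb E\Lambda^{2p}\le\mathbb E(|\delta|\Lambda)^{2p}$, and the lemma follows. ∎

By Lemmas 3.2(a) and 8.1, the variable
$$\Theta=1+|\zeta|+\eta_*|\operatorname{Tr}G(z_*)-N|$$
has bounded moments. Also $\eta_*^2\sum|z_*-\lambda_k|^{-2}\le\Theta$.

Let $\mathcal D_*=\eta_*^2\sum_k(z_*-\lambda_k)^{-1}\partial_k$, so that $\mathcal D_*\zeta=(i-\zeta)^{-1}$. For a weight $\mathcal W\ge0$, apply (8.1) at $z_*$ to
$$\Psi=\mathcal W\int_0^\zeta(i-y)|\phi'(y)|\,dy.$$
The integral is $O(\Theta)$, because $\|\phi'\|_1\le C$. We obtain
$$\mathbb E\big[|\phi'(\zeta)|\,\mathcal W\big]\le C\,\mathbb E\big[\Theta^3(\mathcal W+|\mathcal D_*\mathcal W|)\big].\tag{8.2}$$

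### 8.2 The logarithmic term

**Lemma 8.2.** Uniformly in $x\ge x_0$, $\ \mathbb E\big[\phi'(\zeta)(\Pi-\tfrac12\log N)\big]=O(1)$.

*Proof.* Let $\Pi_0=\Pi-\operatorname{Re}L(z_*)-\frac23\log N$. We treat $\Pi_0$ and $L(z_*)$ separately.

For $k\ge2$, set $r_k=(\lambda_1-z_*)/(z_*-\lambda_k)$. Then $\lambda_1-\lambda_k=|z_*-\lambda_k|\,|1+r_k|$. Moreover,
$$\operatorname{Re}\sum_{k\ge2}r_k=N(\lambda_1-2)+O(\Theta^2),\qquad\sum_{k\ge2}|r_k|^2\le C\Theta^3,\qquad|1+r_k|\ge\frac{\zeta_1-\zeta_2}{\zeta_1-\zeta_2+|i-\zeta|}.$$
We also have $N\int\log|z_*-x|\,d\rho(x)=N/2+O(1)$. Expanding $\log|1+r_k|$ gives
$$|\Pi_0|\le C\Theta^4\big(1+|\log(\zeta_1-\zeta_2)|\big).$$
So $\Pi_0$ has bounded moments, by Lemma 3.2(a).

Although $\Pi$ is singular when the gap closes, its derivative is not:
$$\mathcal D_*\Pi=\frac{\eta_*^2}{z_*-\lambda_1}\Big(\sum_{k\ge2}\frac1{z_*-\lambda_k}-N\Big)=O(\Theta).$$
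Also $\mathcal D_*\operatorname{Re}L(z_*)=O(\Theta)$. Thus (8.2), with $\mathcal W=(1+\Pi_0^2)^{1/2}$, gives $\mathbb E|\phi'(\zeta)\Pi_0|\le C$.

Next let $z=2+i\eta$ with $\eta\ge\eta_*$. The variables $\eta L'(z)$ and $\eta^2L''(z)$ have bounded moments, by Lemma 8.1 and Cauchy's formula. Their images under $\mathcal D_*$ are $O(\Theta)$. So (8.2) gives
$$\mathbb E\big[|\phi'(\zeta)|\,(|L'(z)|^2+|L''(z)|)\big]\le C\eta^{-2}.$$

Apply (8.1) with $\Psi=\phi'(\zeta)$, using $\operatorname{Tr}G^2=-Nm'-L''$. This gives
$$\mathbb E[\phi'(\zeta)L'(z)]=-\frac{m'}R\,\mathbb E\phi'(\zeta)+\frac2{NR\,\eta_*\eta}\,\mathbb E[\phi''(\zeta)h(\zeta)]+O(N^{-1}\eta^{-5/2}),\tag{8.3}$$
where $h(y)=\eta/(i\eta-\eta_*y)$. Both $h$ and $h'$ are bounded by $1$.

By Lemma 3.2(b) and the rapid decay of $\phi''$ away from $x$,
$$\mathbb E[\phi''(\zeta)h(\zeta)]=-\int\phi'\,(hF_{\rm TW}')'+O(N^{-1/3+2\epsilon})=O(1).$$
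Since $|R|\ge\sqrt\eta$, the last two terms of (8.3) have integrals $O(N^{-1}\eta_*^{-3/2})=O(1)$ over $\eta\ge\eta_*$.

The function $-m'/R$ is the derivative of $\frac12\log(1-m^2)$. Integrating (8.3) from infinity to $z_*$ therefore gives
$$\mathbb E[\phi'(\zeta)L(z_*)]=\tfrac12\log\big(1-m(z_*)^2\big)\,\mathbb E\phi'(\zeta)+O(1).$$
The real part of the coefficient is $-\frac16\log N+O(1)$. Since $\frac23-\frac16=\frac12$, the lemma follows. ∎

### 8.3 Proof of Proposition 2.2

Write
$$X_N=\zeta+\frac{\mathcal R}{(\beta-\frac12)N^{1/3}},$$
where $\mathcal R\prec1$ by (6.1). On $\Omega$, formula (1.5) with $E=J\mathbf v\mathbf v^T$ gives
$$\mathcal R=-\tfrac12\Pi+O\big(1+N\langle\mathbf u,\mathbf v\rangle^2\big).$$
The variable $N\langle\mathbf u,\mathbf v\rangle^2$ has mean $1$ and is independent of the eigenvalues. Moreover, $\|\Pi\|_2\prec1$ by rigidity and the bound on $\Pi_0$. So $\Omega^c$ contributes $O_\prec(N^{\epsilon-c_0/2})=o(1)$ to both $\mathbb E|\phi'(\zeta)\mathcal R|$ and $\mathbb E|\phi'(\zeta)\Pi|$.

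Taylor's formula and Lemma 8.2 now yield
$$\mathbb E\phi(X_N)=\mathbb E\phi(\zeta)-\frac{\log N}{(4\beta-2)N^{1/3}}\,\mathbb E\phi'(\zeta)+O(N^{-1/3}).$$

All moments of positive order of the kernel $k$ vanish, and $F_{\rm TW}$ is smooth with bounded derivatives. Lemma 3.2(b) therefore gives
$$\mathbb E\phi(\zeta)=F_{\rm TW}(x)+O(N^{-1/3}),\qquad\mathbb E\phi'(\zeta)=-F_{\rm TW}'(x)+O(N^{-1/3+\epsilon}).$$
This proves the proposition. ∎
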